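# A short proof of the Cochran–Melvin bounds on quantum cyclotomic orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran and Melvin bounded the cyclotomic order of the quantum $SO(3)$ invariant of a 3-manifold from below, in terms of its mod $p$ Betti number and its Milnor degree. We derive all three of their inequalities from one induction on crossing changes in the Kauffman bracket. The argument gives a more general bound, which also contains the cut number bound of Gilmer and Masbaum.

## 1. Introduction

Let $p=2n+3$ be an odd prime and $t$ a primitive $p$th root of unity. Put $\Lambda=\mathbb Z[t]$ and $h=t-1$, and let $v$ be the valuation of $\mathbb Q(t)$ at the prime $(h)$. Thus $v(t^j-1)=1$ for $p\nmid j$, and $v(p)=p-1$. For a closed connected oriented 3-manifold $M$, let $\tau_p(M)$ be the quantum $SO(3)$ invariant, recalled in §2. Put
$$\mathfrak o_p(M)=v(\tau_p(M)),\qquad b_p(M)=\dim H_1(M;\mathbb F_p).$$

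A link has *Milnor degree* at least $d$ if its $\bar\mu$-invariants of length at most $d$ vanish. These invariants are the Magnus coefficients of the zero-framed longitudes, so the longitudes then lie in the $d$th term of the lower central series of the link group [Mi; CM2, §2]. The Milnor degree of $M$ is the supremum of the Milnor degrees of the framed links $L$ whose surgery $S^3_L$ is $M$.

**Theorem 1** (Cochran–Melvin [CM1, Theorem 4.3]).

* **(a)** *If $M$ has Milnor degree $d$, then $\mathfrak o_p(M)\ge b_p(M)\,n\,\frac{d-1}{d+1}$. For $d=\infty$ the fraction is read as $1$.*
* **(b)** *For every $M$, we have $\mathfrak o_p(M)\ge b_p(M)\,n/3$.*
* **(c)** *If $b_p(M)>0$, then $\mathfrak o_p(M)\ge n$.*

### Previous work

The bound $\mathfrak o_p\ge0$ is due to H. Murakami [Mu], with a simpler proof by Masbaum and Roberts [MR]. The proof of Theorem 1 in [CM1] uses:

* the Kontsevich integral, its cabling formula and its relation to the Jones polynomial, following Le–Murakami and Kricker–Spence;
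* the Habegger–Masbaum theorem [HM] relating that integral to Milnor invariants;
* Ohtsuki's estimate for certain Gauss-type sums [Oh], and a further estimate proved by double induction;
* the Murakami–Ohtsuki diagonalizing lemma.

Gilmer and Masbaum [GM, Theorem 15.1] later used integral TQFT to prove $\mathfrak o_p(M)\ge n\,c(M)$. Here the cut number $c(M)$ is the largest rank of a free quotient of $\pi_1M$. Gilmer [Gi, Theorems 4.1 and 4.2] gave a TQFT proof of (c) and a mod $p$ version of the cut number bound. I know of no proof of (a) or (b) other than the original one.

### What is new

The proof given here needs none of the tools just listed. It also uses no TQFT and no prior integrality theorem.

For a group $G$, write $G=G_1\supset G_2\supset\cdots$ for the lower central series. Let $I$ be the augmentation ideal of $\mathbb F_p[G]$, and let
$$D_d(G)=\{g\in G: g-1\in I^d\}$$
be the mod $p$ dimension subgroup. It is normal, and every homomorphism $G\to G'$ carries it into $D_d(G')$. The identities
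$$xyx^{-1}y^{-1}-1=\big((x-1)(y-1)-(y-1)(x-1)\big)x^{-1}y^{-1},\qquad g^p-1=(g-1)^p$$
show that
$$G_d\subset D_d(G),\qquad g^p\in D_p(G)\ \text{ for all } g\in G. \tag{1}$$

The three parts of Theorem 1 follow from one statement, which appears to be new.

**Theorem 2.** *Let $L=L_1\cup\dots\cup L_\ell$ be a framed link in $S^3$, and let $0\le r\le\ell$ and $d\ge1$ be integers. Put $G=\pi_1\big(S^3\setminus(L_1\cup\dots\cup L_r)\big)$. If the framed longitudes of all $\ell$ components lie in $D_d(G)$, then*
$$\mathfrak o_p(S^3_L)\ \ge\ rn\,\frac{d-1}{d+1}.$$

The idea is to write the surgery formula as an alternating sum over detours, each running around a ring parallel to a component of $L$. A ring lying in $D_d$ can be undone by moves that each gain $d$ factors of $h$ and destroy at most $d+1$ rings. So each ring is worth $d/(d+1)$ factors of $h$.

Alternating sums over detours are due to Goussarov [Go], and the word "bracelet" is from Bar-Natan [BN]. Goussarov showed that two detours are worth one crossing change; see also Conant [Co]. Proposition 5 below is a weighted refinement of that principle for the Kauffman bracket. Related skein filtrations appear in Tsuji [Ts]. Habiro [Ha, Remark 8.11] noted that finite type theory gives the corresponding divisibility for boundary links. The computations of §2 are standard; compare [GMW].

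## 2. The invariant

Put $s=t^2$ and $[k]=(s^k-s^{-k})/(s-s^{-1})$. We use the Kauffman bracket of framed links at $A=-t$, normalized to be $1$ on the empty link. It takes values in $\Lambda$ and has the following properties.

* **(K1)** A split zero-framed unknot contributes the factor $\delta=-s-s^{-1}$.
* **(K2)** A full twist of the framing contributes the factor $t^{\pm3}\equiv1\pmod h$.
* **(K3)** The difference between a crossing and its opposite is $\pm(t-t^{-1})$ times the difference between its two smoothings.

For $f_1,\dots,f_\ell\in\Lambda[z]$, define $\langle f_1,\dots,f_\ell\rangle_L$ multilinearly, where $z^c$ in position $i$ replaces $L_i$ by $c$ parallel copies along its framing. Let $E_k\in\mathbb Z[z]$ be the Chebyshev polynomial with
$$E_k(-x-x^{-1})=\frac{x^k-x^{-k}}{x-x^{-1}}.$$
It has degree $k-1$ and leading coefficient $\pm1$. Put
$$\omega=\sum_{k=1}^{n+1}[k]\,E_k,$$
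and let $\beta_a$ be the value $\langle\omega\rangle$ on the $a$-framed unknot. If the linking matrix of $L$ has $\ell_+$ positive, $\ell_-$ negative and $\ell_0$ zero eigenvalues, then
$$\tau_p(S^3_L)=\frac{\langle\omega,\dots,\omega\rangle_L}{\beta_1^{\ell_+}\,\beta_{-1}^{\ell_-}\,(\beta_0/h^n)^{\ell_0}}.$$

A full twist multiplies $E_k$ by $t^{k^2-1}$ (see [GMW, §2]). So if $L$ has framings $a_i$, and $L^0$ is the same link with zero framings, then
$$\langle\omega,\dots,\omega\rangle_L=\sum_{1\le k_1,\dots,k_\ell\le n+1}\Big(\prod_i t^{a_i(k_i^2-1)}[k_i]\Big)\langle E_{k_1},\dots,E_{k_\ell}\rangle_{L^0}. \tag{2}$$
This is the $p$-bracket of [CM1], so our $\tau_p$ is theirs.

**Lemma 3.** *We have $\omega=\sum_{c=0}^n\alpha_c(z-\delta)^c$ with $v(\alpha_c)\ge2(n-c)$. Moreover,*
$$\mathfrak o_p(S^3_L)=v\big(\langle\omega,\dots,\omega\rangle_L\big)-n\ell. \tag{3}$$

*Proof.* Put $z_j=-s^j-s^{-j}$ for $2\le j\le n+1$. These $n$ numbers are distinct, and they are roots of $\omega$, since
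$$(s-s^{-1})(s^j-s^{-j})\,\omega(z_j)=\sum_{k=1}^{n+1}(s^k-s^{-k})(s^{jk}-s^{-jk})=\sum_{k\bmod p}\big(s^{(j+1)k}-s^{(j-1)k}\big)=0.$$
Hence
$$\omega=\pm[n+1]\prod_{j=2}^{n+1}\big((z-\delta)+(\delta-z_j)\big).$$
Here $v([n+1])=0$, and $\delta-z_j=s^{-j}(s^{j+1}-1)(s^{j-1}-1)$ has valuation $2$. This proves the first claim. It also shows that $\beta_0=\omega(\delta)$ has valuation $2n$.

By (2), $\beta_{\pm1}=\sum_{k=1}^{n+1}t^{\pm(k^2-1)}[k]^2$. Completing the square gives
$$t^{\pm1}(s-s^{-1})^2\beta_{\pm1}=\sum_{k\bmod p}t^{\pm k^2}(t^{4k}-1)=(t^{\mp4}-1)\sum_{k\bmod p}t^{\pm k^2}.$$
The Gauss sum on the right has square $(-1)^{n+1}p$, so it has valuation $n+1$. Thus $v(\beta_{\pm1})=n$, and (3) follows. ∎

## 3. Bracelets

A *bracelet* is a framed trivalent graph $\Gamma\subset S^3$ together with a family of disjoint cycles, called *rings*, which contain all the vertices. Each ring consists of two edges, one labelled $+$ and the other $-$. "Framed" means thickened to an oriented ribbon surface. Components that are circles without vertices are allowed.

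Keeping one edge of each ring and deleting the other produces a framed link, called a *state*. Its sign is the product of the labels kept. Let $[\Gamma]\in\Lambda$ be the signed sum of the Kauffman brackets of all the states.

A *singular* bracelet may also have transverse double points in the interiors of its edges. As usual, each double point stands for the difference of its two resolutions into crossings, taken in a chosen order.

**Lemma 4.** *If $\Gamma$ has $k$ double points, then $[\Gamma]$ is $(t-t^{-1})^k$ times a signed sum of values $[\Gamma']$. Each $\Gamma'$ is a nonsingular bracelet whose rings are exactly the rings of $\Gamma$ that contain no double point.*

*Proof.* Expand each ring that contains a double point as the difference of its two edges. A term in which a deleted edge carried a double point is zero, because the two resolutions of that point are then isotopic. In each remaining term, all $k$ double points survive and none lies on a ring. Apply (K3) at each of them. ∎

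Now let $L,r,d$ satisfy the hypothesis of Theorem 2. Fix disjoint tubular neighbourhoods $L_i\times B^2$ given by the framings. A *parallel* of $L_i$ is a curve $L_i\times\{u\}$, where $u\ne0$ is an interior point of the disc $B^2$. Call it *heavy* if $i\le r$ and *light* if $i>r$, and give it the weight
$$w_i=\begin{cases}\theta:=d/(d+1)&\text{if } i\le r,\\[2pt] 1/2&\text{if } i>r.\end{cases}$$
Note that $1/2\le\theta<1$.

**Proposition 5.** *Let $\Gamma$ be a nonsingular bracelet whose rings are all parallels, with total weight $W$. Then $v([\Gamma])\ge W$.*

No condition is placed on the other edges of $\Gamma$, or on its framing.

*Proof.* We use induction on the number of rings. If there are none, then $W=0$ and $[\Gamma]\in\Lambda$.

Otherwise choose a ring $R$, taking a light one if possible. Let $w$ be its weight, and let $a_+,a_-$ be its edges, both oriented from a vertex $x$ to the other vertex $y$. Let $H$ be the union of the heavy rings other than $R$. Put
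$$X=S^3\setminus H,\qquad J=\{\lambda\in\Lambda: v(\lambda)\ge W\}.$$

For a framed arc $\gamma$ from $x$ to $y$, let $f(\gamma)$ be the value of the bracelet obtained from $\Gamma$ by replacing the ring $R$ with the single arc $\gamma$. Then $[\Gamma]=f(a_+)-f(a_-)$, and we must show that this lies in the ideal $J$.

We allow $\gamma$ to have double points, with itself or with the rest of the graph. Suppose it has $k\ge0$ of them, and that the rings it meets have total weight $m$. Lemma 4 and the inductive hypothesis give
$$v(f(\gamma))\ \ge\ W+(k-w-m). \tag{4}$$

*Step 1: for nonsingular $\gamma$, the class of $f(\gamma)$ in $\Lambda/J$ is killed by $p$ and depends only on the homotopy class of $\gamma$ in $X$, relative to its endpoints.*

By (4) with $k=m=0$, we have $hf(\gamma)\in J$. Hence $pf(\gamma)\in J$, and by (K2) the framing of $\gamma$ does not matter modulo $J$.

By general position, a homotopy of $\gamma$ in $X$ is a sequence of isotopies and crossing changes, none involving $H$. Each crossing change alters $f$ by its value on an arc with one double point. If that point lies on no ring, then $m=0$. Otherwise it lies on a light ring. In that case $R$ is light too, by our choice, and $w=m=1/2$. In both cases $1-w-m\ge0$, so the change lies in $J$ by (4). This proves Step 1.

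Put $\pi=\pi_1(X,x)$. By Step 1 there is a well-defined additive map
$$\Phi:\mathbb F_p[\pi]\to\Lambda/J,\qquad \Phi(g)=f(g\cdot a_-)\quad(g\in\pi).$$

*Step 2: $\Phi$ vanishes on $I^d$, where $I$ is the augmentation ideal of $\mathbb F_p[\pi]$.*

Every loop in $X$ contracts in $S^3$, and a generic contraction crosses $H$ finitely many times. So $I$ is additively generated by differences $g_+-g_-$, where $g_\pm$ are the two resolutions of a based loop that meets $H$ once. Therefore $I^d$ is additively generated by products of $d$ such differences.

Given such a product, concatenate the $d$ loops and the arc $a_-$. Put the result in general position, keeping its $d$ intersections with $H$ and sliding them along $H$ if necessary. We obtain an arc $\gamma$ with exactly $d$ double points, all on $H$, and $\Phi$ sends the product to the class of $f(\gamma)$. This arc meets at most $d$ rings, so
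$$k-w-m\ \ge\ d-\theta-d\theta=0.$$
By (4), $f(\gamma)\in J$. This proves Step 2.

*Step 3: the loop $\rho=a_+a_-^{-1}$ lies in $D_d(\pi)$.*

For each $i\le r$, choose a disc $\Delta_i\subset B^2$ around $0$, not necessarily round, so that $N=\bigcup_{i\le r}L_i\times\Delta_i$ contains $H$ and misses $R$. This is possible because distinct parallels of $L_i$ correspond to distinct nonzero points of $B^2$. Then $\pi_1(S^3\setminus N)=G$. In this group $R$ represents a framed longitude of $L$, up to conjugacy and inversion, so it lies in $D_d(G)$. The inclusion $S^3\setminus N\subset X$ now gives $\rho\in D_d(\pi)$.

By Steps 2 and 3, the class of $f(a_+)-f(a_-)$ in $\Lambda/J$ is $\Phi(\rho-1)=0$. ∎

## 4. Proof of Theorem 2

Take a thin annulus $L_i\times[u,u']$, where $[u,u']$ is a radial segment in the interior of $B^2$ that misses $0$. Its two boundary circles, joined by two rungs across the annulus, form a *ladder*. In the picture, the left and right ends are glued together.

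```
        +           −
  --o-----------o---------
    |           |
  --o-----------o---------
        +           −
```

Frame the ladder by the annulus, and regard its two circles as rings, labelled as shown. The states $++$ and $--$ bound rectangles in the annulus, so each contributes $\delta$ by (K1). The states $+-$ and $-+$ are isotopic within the annulus to its core. So inserting a ladder has the same effect as inserting $2(\delta-z)$.

Place $c_i$ ladders in disjoint annuli along each $L_i$. This gives a bracelet whose rings are parallels, with total weight $\sum_i2c_iw_i$. Since $v(2)=0$, Proposition 5 yields
$$v\big(\langle(z-\delta)^{c_1},\dots,(z-\delta)^{c_\ell}\rangle_L\big)\ \ge\ \sum_i2c_iw_i.$$

Now expand each $\omega$ as in Lemma 3. The coefficients satisfy $v(\alpha_{c_i})\ge2(n-c_i)\ge2(n-c_i)w_i$. So every term in the expansion of $\langle\omega,\dots,\omega\rangle_L$ has valuation at least
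$$2n\sum_iw_i=n\ell+rn(2\theta-1)=n\ell+rn\,\frac{d-1}{d+1}.$$
Theorem 2 follows from (3). ∎

## 5. Proof of Theorem 1

Write $M=S^3_L$. The linking matrix $B$ of $L$ presents $H_1(M)$, so its nullity mod $p$ is $b:=b_p(M)$.

**(a)** It suffices to prove the inequality for each finite $d$ such that $L$ can be chosen with Milnor degree at least $d$. For $d=1$, apply Theorem 2 with $r=0$.

For $d\ge2$ the matrix $B$ is diagonal, so exactly $b$ framings are divisible by $p$, say those of $L_1,\dots,L_b$. By (2) and (3), changing these framings to $0$ does not change $\mathfrak o_p$. Do so, and take $r=b$. The meridians of the remaining components are trivial in $G$. So every framed longitude has the same image in $G$ as the corresponding zero-framed longitude, and that image lies in $G_d\subset D_d(G)$. Apply Theorem 2.

**(b)** Handle slides preserve $M$ and realize all congruences of $B$ by elementary matrices. These matrices generate $SL_\ell(\mathbb F_p)$, so we may arrange that the first $b$ rows of $B$ vanish mod $p$. (This step also appears in [Gi, Proposition 2.14].)

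For any $r\le b$, the framed longitude of $L_j$ has class $(B_{1j},\dots,B_{rj})$ in $G/G_2=\mathbb Z^r$, and this class is divisible by $p$. So every framed longitude has the form
$$g^pc\qquad\text{with } g\in G,\ c\in G_2. \tag{5}$$
By (1), it lies in $D_2(G)$. Apply Theorem 2 with $r=b$ and $d=2$.

**(c)** Use the link from (b), with $r=1$. Now $G/G_2$ is cyclic, so $G_2=G_3=\dots=G_p$. By (1) and (5), all framed longitudes lie in $D_p(G)$. Theorem 2 with $d=p$ gives
$$\mathfrak o_p(M)\ \ge\ n\,\frac{p-1}{p+1}=n-\frac{p-3}{p+1}>n-1.$$
Since $\mathfrak o_p(M)$ is an integer or $\infty$, it is at least $n$. ∎

## 6. A bound from the fundamental group

This section is not needed for Theorem 1. It gives a consequence of Theorem 2 that does not mention surgery.

**Corollary 6.** *Let $F$ be a free group of rank $r$, and let $d\ge2$. If $\pi_1M$ maps onto $Q=F/D_d(F)$, then $\mathfrak o_p(M)\ge rn\,\frac{d-1}{d+1}$.*

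*Proof.* The group $Q$ embeds in the subgroup $1+I/I^d$ of the units of the finite ring $\mathbb F_p[F]/I^d$. Hence $Q$ is a finite $p$-group with $D_d(Q)=1$. Its Frattini quotient is $F/D_2(F)=\mathbb F_p^r$.

Choose a framed link $C=C_1\cup\dots\cup C_\ell$ in $M$ on which surgery gives $S^3$, and let $L\subset S^3$ be the dual surgery link. The $C_i$ are isotopic in $M$ to the meridians of $L$, so they generate $H_1(M)$. Join them to a base point, and let $q_i\in Q$ be their images. After reordering, $q_1,\dots,q_r$ give a basis of the Frattini quotient, and therefore generate $Q$.

Sliding $C_j$ over $C_i$ along the basing paths replaces $q_j$ by $q_jq_i^{\pm1}$ and preserves the result of surgery. So we may assume that $q_j=1$ for all $j>r$. The surjection $\pi_1(S^3\setminus L)\to\pi_1M\to Q$ then factors through the group $G$ of Theorem 2, and hence through $G/D_d(G)$.

The group $G/D_d(G)$ is nilpotent, so it is generated by the $r$ meridians that generate its abelianization. It is therefore a quotient of $Q$. As $Q$ is finite, the surjection $G/D_d(G)\to Q$ is an isomorphism. The framed longitudes of $L$ are trivial in $\pi_1M$, so they lie in $D_d(G)$. Apply Theorem 2. ∎

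If $\pi_1M$ maps onto $F$ itself, we may let $d\to\infty$. This recovers the Gilmer–Masbaum bound $\mathfrak o_p(M)\ge n\,c(M)$.

## References

[BN] D. Bar-Natan, *Bracelets and the Goussarov filtration of the space of knots*, Geom. Topol. Monogr. 4 (2002), 1–12.

[CM1] T. D. Cochran and P. Melvin, *Quantum cyclotomic orders of 3-manifolds*, Topology 40 (2001), 95–125; arXiv:math/9809129.

[CM2] T. D. Cochran and P. Melvin, *The Milnor degree of a 3-manifold*, arXiv:0902.1731.

[Co] J. Conant, *On a theorem of Goussarov*, arXiv:math/0110057.

[Gi] P. M. Gilmer, *Congruence and quantum invariants of 3-manifolds*, Algebr. Geom. Topol. 7 (2007), 1767–1790.

[GM] P. M. Gilmer and G. Masbaum, *Integral lattices in TQFT*, Ann. Sci. École Norm. Sup. 40 (2007), 815–844.

[GMW] P. M. Gilmer, G. Masbaum and P. van Wamelen, *Integral bases for TQFT modules and unimodular representations of mapping class groups*, Comment. Math. Helv. 79 (2004), 260–284.

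[Go] M. Goussarov, *Interdependent modifications of links and invariants of finite degree*, Topology 37 (1998), 595–602.

[Ha] K. Habiro, *A unified Witten–Reshetikhin–Turaev invariant for integral homology spheres*, Invent. Math. 171 (2008), 1–81; arXiv:math/0605314.

[HM] N. Habegger and G. Masbaum, *The Kontsevich integral and Milnor's invariants*, Topology 39 (2000), 1253–1289.

[Mi] J. Milnor, *Isotopy of links*, in Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 280–306.

[MR] G. Masbaum and J. D. Roberts, *A simple proof of integrality of quantum invariants at prime roots of unity*, Math. Proc. Cambridge Philos. Soc. 121 (1997), 443–454.

[Mu] H. Murakami, *Quantum SO(3)-invariants dominate the SU(2)-invariant of Casson and Walker*, Math. Proc. Cambridge Philos. Soc. 117 (1995), 237–249.

[Oh] T. Ohtsuki, *A polynomial invariant of integral homology 3-spheres*, Math. Proc. Cambridge Philos. Soc. 117 (1995), 83–112.

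[Ts] S. Tsuji, *The quotient of a Kauffman bracket skein algebra by the square of an augmentation ideal*, arXiv:1606.01096.
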